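\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumerate}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\num}[1]{\overline{#1}}
\newcommand{\cls}[1]{\langle #1\rangle}
\newcommand{\pre}[2]{#1{\upharpoonright}#2}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\ar}{ar}
\DeclareMathOperator{\Dim}{Dim}

\begin{document}

\title{The density of normalizing combinators is partially random}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the algorithmic nature of the probability that a large random $SK$-combinator has a normal form. This probability converges to a limit $\omega$, and for large $n$ the first $n$ binary digits of $\omega$ have Kolmogorov complexity between $2n/3$ and $0.997n$. Thus $\omega$ is transcendental and computes the halting problem but, unlike Chaitin's $\Omega$, is not Martin-L\"of random. The same holds for every non-trivial computably enumerable property invariant under conversion. Behind these bounds lies a constant $\delta$, the capacity of combinatory logic. It bounds the effective dimension of all these densities from below. It is their exact dimension for weak head normalization, for $\beta$-normalization and for evaluation to a given normal form. Finally, a large random combinator evaluates to a number of complexity $k$ with probability $2^{-(1/\delta+o(1))k}$.
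\end{abstract}

\section{Introduction}

How likely is a uniformly random combinator of size $n$ to have a normal form? This is the halting problem for random programs in one of the smallest functional languages, and it is a central question of the quantitative study of combinatory logic.

David et al.~\cite{david} showed that asymptotically almost no $SK$-combinator is strongly normalizing. Weak normalization, in contrast, obeys no zero--one law~\cite{bgz15}. Bendkowski~\cite{grammars} split the normalizing combinators into regular tree languages $R_0,R_1,\ldots$ according to their number of normal-order reduction steps, and showed how to compute the generating function of each. Using these grammars, Bendkowski, Grygiel and Zaionc~\cite{bgz17} proved that each $R_k$ with $k\geq 1$ has positive density and that the lower density of normalizing combinators is at least $34\%$. Their experiments suggest a value close to $85\%$. These papers do not decide whether the density exists, whether the languages $R_k$ account for all of it, or whether it can be computed.

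Other models of computation suggest conflicting answers. For Turing machines with a one-way infinite tape, halting is decidable on a set of density one~\cite{hm}. For optimal machines, the fraction of halting programs has no limit and all its limit points are Martin-L\"of random~\cite{bds}. So is the halting probability $\Omega$ of an optimal prefix-free machine~\cite{chaitin}. Combinators are not an optimal description language, which is why Tromp~\cite{tromp} and Stay~\cite{stay} equip them with a separate stream of input bits. For the bare one-combinator language Iota, which Stay describes as asymptotically close to optimal, Calude and Stay~\cite{cs} give a lower bound on the partial randomness of a halting probability. We know of no upper bound, and of no exact result.

In this paper we answer the three questions above. The density exists and is the sum of the densities of the $R_k$. It is not computable, and its effective dimension lies strictly between $0$ and $1$. Numbers of intermediate dimension are usually constructed on purpose, for instance by changing the weights in $\Omega$~\cite{tadaki}. Here they arise from counting trees. We then identify a single constant which gives the exact dimension for several standard notions of termination, and which is the exponent in a version of Levin's coding theorem for combinatory logic.

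The existence of the density is the easier part. It rests on the collapse of a large random expression to a bounded one, a phenomenon established for expressions with absorbing patterns by Koechlin, Nicaud and Rotondo~\cite{knr}. The main difficulty is the exact dimension. We must show that slowly terminating terms hold no more information than terms can communicate through their values, although no context can observe how long a term runs. We do so by replacing a bounded number of leaves with short terms that report every time they are used. The tool for this is the family of permutators from the proof of B\"ohm's theorem~\cite[Chapter 10]{barendregt}.

Sections~\ref{sec:cl} and~\ref{sec:measures} fix the notation, and Section~\ref{sec:results} states the results. Section~\ref{sec:limit} proves the limit law. Section~\ref{sec:analysis} analyses the information content of the limits. Section~\ref{sec:applications} treats reduction lengths and other bases.

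\subsection{Combinatory logic}\label{sec:cl}
Combinators are given by $\C := S~|~K~|~\C\,\C$, with the rules $Kxy\to x$ and $Sxyz\to xz(yz)$. The \emph{size} $|x|$ is the number of applications in $x$, and $=_w$ denotes the generated conversion relation. Every combinator has the form $Xx_1\ldots x_s$, where $X\in\{S,K\}$ is its \emph{head}. Put $\ar(K)=2$ and $\ar(S)=3$. If $s\geq\ar(X)$, then contracting the redex at $X$ is a \emph{head step}. Otherwise the term is a \emph{weak head normal form}. We write $x_\lambda$ for the $\lambda$-term obtained by unfolding $S$ and $K$. A head step of $x$ corresponds to a non-empty sequence of head reductions of $x_\lambda$.

We use the following classical facts~\cite{barendregt,hs}.
\begin{enumerate}[(i)]
\item Reduction is confluent, and normal-order reduction finds the normal form if there is one.
\item If $x$ is convertible to a weak head normal form $Xy_1\ldots y_s$, then head steps take $x$ to some $Xx_1\ldots x_s$ with $x_i=_w y_i$.
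\item From an applicative expression $e$ in $S$, $K$ and variables $a_1,\ldots,a_q$ one can compute a combinator $F$ with $Fa_1\ldots a_q=_w e$.
\item Every partial computable function is representable, effectively, on the Church numerals $\num{0},\num{1},\ldots$, which are pairwise inconvertible.
\end{enumerate}

\begin{lemma}\label{lem:short}
Let $f\colon\N\to\C$ be partial computable. There is a combinator $F$, computable from a program for $f$, with $F\num{n}=_w f(n)$ whenever $f(n)$ is defined. Consequently $f(n)$ is convertible to a combinator of size $O(\log n)$ computable from $n$.
\end{lemma}

\begin{proof}
A fixed-point combinator yields Kleene's enumerator, which maps the numeral of the code of any combinator $x$ to $x$ by recursion on the code. Compose it with a representation of the function sending $n$ to the code of $f(n)$. For the second claim, build $\num{n}$ from $\num{0}$ by $O(\log n)$ applications of combinators representing $i\mapsto 2i$ and $i\mapsto 2i+1$.
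\end{proof}

A \emph{property} is a set of combinators closed under $=_w$. It is \emph{non-trivial} if it is neither empty nor all of $\C$. By confluence, the set $W$ of normalizing combinators is a property. It is non-trivial and computably enumerable (c.e.).

\subsection{Densities and dimensions}\label{sec:measures}
For $A\subseteq\C$ let $A_n$ be the number of its elements of size $n$, and let $A(z)=\sum A_nz^n$. For the set of all combinators we have
\[ C(z)=\sum_n C_nz^n=\frac{4}{1+\sqrt{1-8z}}. \]
We consider two ways of measuring $A$:
\[ \mu(A)=\lim_{n\to\infty}\frac{A_n}{C_n},\qquad \nu(A)=\sum_{x\in A}2^{-3|x|-2}=\frac14\,A\!\left(\frac18\right). \]
The first is the \emph{density} of $A$, if it exists. The second is the probability that fair coin tosses spell an element of $A$ in the prefix code of binary combinatory logic~\cite{tromp}, which spends one bit on an application and two on a leaf. In particular, $\nu(W)$ is the halting probability of that language.

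Logarithms are binary, and $H$ denotes prefix-free Kolmogorov complexity. For $\alpha\in[0,1]$ let $\pre{\alpha}{n}$ be the string of its first $n$ binary digits. The effective Hausdorff and packing dimensions of $\alpha$ are~\cite{dh}
\[ \dim\alpha=\liminf_{n\to\infty}\frac{H(\pre{\alpha}{n})}{n},\qquad \Dim\alpha=\limsup_{n\to\infty}\frac{H(\pre{\alpha}{n})}{n}. \]
Both are $0$ for computable reals, hence for algebraic ones, and both are $1$ for Martin-L\"of random reals. Up to $O(\log n)$, the quantity $H(\pre{\alpha}{n})$ is the least complexity of a rational within $2^{-n}$ of $\alpha$. It changes by $O(\log n)$ when $n$ does.

\subsection{Main results}\label{sec:results}

\begin{theorem}[Limit law]\label{th:limit}
Every property $A$ has a density. The ratio $A_n/C_n$ has a complete asymptotic expansion in powers of $1/n$, and it equals $\mu(A)+O(1/n)$ uniformly in $A$. The density $\omega=\mu(W)$ of normalizing combinators equals $\sum_k\mu(R_k)$.
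\end{theorem}

\begin{theorem}[Partial randomness]\label{th:main}
There is a constant $\delta$ with $2/3<\delta<0.997$ such that the following hold, both for $\alpha=\mu(A)$ and for $\alpha=\nu(A)$.
\begin{enumerate}[(i)]
\item If $A$ is a non-trivial c.e.\ property, for instance $A=W$, then
\[ \delta\leq\dim\alpha\leq\Dim\alpha<0.997, \]
and $\alpha$ is Turing equivalent to the halting problem.
\item We have $\dim\alpha=\Dim\alpha=\delta$ if $A$ is any of the following: the set of combinators convertible to a weak head normal form; the set of combinators with a given normal form; the set of combinators $x$ such that $x_\lambda$ has a $\beta$-normal form.
\item If $A$ is the set of combinators convertible to $\num{i}$, then $\alpha=2^{-(1/\delta+o(1))H(i)}$ as $i\to\infty$.
\end{enumerate}
\end{theorem}

Part (i) is a Rice theorem for densities; for optimal machines, related questions are studied in~\cite{bfgm}. Part (iii) should be compared with Levin's coding theorem, in which the exponent is $1$. For $\omega$ itself we prove the bounds of (i), but not the equality of (ii).

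\section{Limit law}\label{sec:limit}

\subsection{Cores and skeletons}
A \emph{core} is a combinator without a subterm of the form $Kab$. With every combinator $x$ we associate a core $\core(x)$, to which it reduces by the $K$-rule, and a \emph{skeleton} $\sk(x)$, in which the erased arguments are replaced by the wildcard $\C$. Both maps fix $S$ and $K$, and
\[
\big(\core(xy),\ \sk(xy)\big)=
\begin{cases}
\big(a,\ \sk(x)\,\C\big) & \text{if } \core(x)=Ka,\\
\big(\core(x)\core(y),\ \sk(x)\sk(y)\big) & \text{otherwise.}
\end{cases}
\]

\begin{example}
Whatever $y$ and $y'$ are, the combinator $K(KS)yy'$ has core $S$ and skeleton $K(KS)\,\C\,\C$.
\end{example}

Let $L(s)$ be the set of combinators obtained from a skeleton $s$ by filling its wildcards independently. By induction on $x$, all elements of $L(\sk(x))$ have the same core and the same skeleton as $x$. Hence the languages $L(s)$ partition $\C$, and every property is a union of some of them.

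Let $|s|$ and $j(s)$ be the numbers of applications and of wildcards in $s$. For a core $u$, put $F_u(z,v)=\sum z^{|s|}v^{j(s)}$, where the sum is over the skeletons with core $u$. Let $\Theta(t)$ be the power series defined by $\Theta=1+t\Theta^3$. Its radius of convergence is $4/27$.

\begin{prop}\label{prop:composition}
For every core $u$ we have $F_u(z,v)=z^{|u|}\,\Theta(z^2v)^{2|u|+1}$.
\end{prop}

\begin{proof}
If $u$ is a core, then so is $Ku$. The definition of skeletons gives
\[ F_u=G_u+zv\,F_{Ku}, \]
where $G_S=G_K=1$ and $G_{u_1u_2}=zF_{u_1}F_{u_2}$. By induction on the degree in $z$, this system has a unique solution. For the proposed solution, $G_u=z^{|u|}\Theta^{2|u|}$ and $zvF_{Ku}=G_u\cdot z^2v\,\Theta^3$. Their sum is $G_u\Theta=F_u$, as required.
\end{proof}

An application $u_1u_2$ of two cores is a core unless $u_1$ has the form $Ka$. The generating function of cores therefore satisfies $N(z)=2+z(1-z)N(z)^2$, and its radius of convergence is the least root of $8z(1-z)=1$, namely
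\[ \xi_0=\frac{2-\sqrt2}{4}=0.146446\ldots \]
The number $\theta=\Theta(1/16)$ is the least positive root of $\theta^3-16\theta+16$, so $1.0783<\theta<1.0784$. Put $\xi=\theta^2/8$. Then
\begin{equation}\label{eq:xi}
0.14534<\xi<0.14537<\xi_0 .
\end{equation}
By Proposition~\ref{prop:composition}, the series of all skeletons is $\Theta(z^2v)\,N\big(z\,\Theta(z^2v)^2\big)$. At $(z,v)=(1/8,4)$, the arguments of both $\Theta$ and $N$ lie strictly inside their discs of convergence. By continuity there are $r>1/8$ and $v_1>4$ such that
\begin{equation}\label{eq:subcritical}
\sum_s r^{|s|}v_1^{j(s)}<\infty .
\end{equation}

\subsection{Generating functions}

\begin{prop}\label{prop:density}
Let $A$ be a union of skeleton languages. Then $A_n/C_n$ has a complete asymptotic expansion in powers of $1/n$ with leading term
\[ \mu(A)=\sum_{L(s)\subseteq A} j(s)\,4^{j(s)-1}\,8^{-|s|}, \]
and the error is $O(1/n)$ uniformly in $A$.
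\end{prop}

\begin{proof}
Let $\widehat A(z,v)=\sum_{L(s)\subseteq A}z^{|s|}v^{j(s)}$, so that $A(z)=\widehat A(z,C(z))$. By~\eqref{eq:subcritical}, $\widehat A$ is analytic for $|z|<r$ and $|v|<v_1$, with a bound independent of $A$. On the plane slit along $[1/8,\infty)$, the number $\zeta=\sqrt{1-8z}$ has positive real part, so $|C(z)|\leq4$. Thus $A(z)$ is analytic and bounded on the slit disc of radius $r$. Near $z=1/8$ it is the analytic function
\[ \widehat A\Big(\frac{1-\zeta^2}{8},\frac{4}{1+\zeta}\Big)=\widehat A(1/8,4)-4\,\partial_v\widehat A(1/8,4)\,\zeta+O(\zeta^2) \]
of $\zeta$, while $C(z)=4-4\zeta+O(\zeta^2)$. Singularity analysis~\cite[Chapter VI]{fs} gives complete expansions of $A_n$ and $C_n$ in the scale $8^nn^{-3/2-j}$, $j\geq0$. Their ratio tends to $\partial_v\widehat A(1/8,4)$, which is the stated sum. All bounds used are independent of $A$, and hence so is the error term.
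\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:limit}]
The formula of Proposition~\ref{prop:density} is countably additive. It therefore remains to show that each $R_k$ is a union of skeleton languages.

Let $s$ be a skeleton with core $u$. If $u$ has no normal form, then no element of $L(s)$ has one. Otherwise, replace the wildcards of $s$ by variables. The resulting term reduces to $u$, so its normal-order reduction reaches a normal form without variables, say in $k$ steps. A variable to the left of the leftmost redex is never erased, so no variable ever occurs there. Hence the same $k$ steps form the normal-order reduction of every element of $L(s)$.
\end{proof}

For a set $Z$ of cores, let $\cls{Z}$ be the set of combinators whose core lies in $Z$. We call $\mu\cls{Z}$ and $\nu\cls{Z}$ the \emph{masses} of $Z$. Evaluating $F_u$ and $\partial_vF_u$ at $(1/8,4)$ gives
\begin{equation}\label{eq:masses}
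\nu\cls{u}=\frac{\theta}{4}\,\xi^{|u|},\qquad
\mu\cls{u}=\frac{\theta(\theta-1)}{4(3-2\theta)}\,(2|u|+1)\,\xi^{|u|}.
\end{equation}
The masses of a property are the sums of these algebraic numbers over its cores. We shall use three consequences of~\eqref{eq:xi} and~\eqref{eq:masses}:
\begin{enumerate}[(i)]
\item $\nu\cls{Z}=O(\mu\cls{Z})$ for every $Z$;
\item $\mu\cls{Z}=O(m\,\nu\cls{Z})$ if the cores in $Z$ have size at most $m$, where $m\geq1$;
\item the total $\mu$-mass of the cores of size greater than $m$ is exponentially small in $m$.
\end{enumerate}

\section{Analysis}\label{sec:analysis}

\subsection{Upper bound}
We first show that a c.e.\ sum of rapidly decreasing weights can be compressed.

\begin{lemma}\label{lem:compress}
Let $(p_i)$ be a computable sequence of non-negative algebraic numbers such that $\sum p_i^\sigma<\infty$ for some $0<\sigma<1$. If $E$ is c.e.\ and $\alpha=\sum_{i\in E}p_i\leq 1$, then $\Dim\alpha\leq\sigma$.
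\end{lemma}

\begin{proof}
Let $\alpha_t$ be the partial sums along an enumeration of $E$. There are $O(2^{\sigma n})$ indices with $p_i\geq2^{-n}$. The remaining weights add up to at most $2^{-(1-\sigma)n}\sum p_i^\sigma=O(2^{\sigma n}2^{-n})$. Hence the non-decreasing sequence $\lfloor2^n\alpha_t\rfloor$ changes its value $O(2^{\sigma n})$ times. From $n$ and the number of changes we can compute its final value, which determines $\alpha$ within $2^{-n}$.
\end{proof}

\begin{prop}\label{prop:upper}
If $A$ is a c.e.\ property, then $\Dim\mu(A)<0.997$ and $\Dim\nu(A)<0.997$.
\end{prop}

\begin{proof}
The $\sigma$th powers of the masses~\eqref{eq:masses} are summable over all cores as soon as $\xi^\sigma<\xi_0$. By~\eqref{eq:xi} we have $\xi^{0.997}<0.1463<\xi_0$, so Lemma~\ref{lem:compress} applies with some $\sigma<0.997$.
\end{proof}

\subsection{Capacity}
We regard a random combinator as a message, to be read by another combinator. For $n\geq1$, let $M(n)$ be the largest $M$ for which there is a combinator $D$, the \emph{decoder}, such that
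\[ \nu\{x : Dx=_w\num{i}\}>2^{-n}\qquad\text{for all } i<M. \]
These sets are disjoint, so $1\leq M(n)<2^n$. Merging the messages $2i$ and $2i+1$ shows that $M(n)\geq\lfloor M(n+1)/2\rfloor$. Therefore
\begin{equation}\label{eq:lipschitz}
M(n)\leq M(n+1)\leq3M(n).
\end{equation}

\begin{prop}\label{prop:capacity}
The limit $\delta=\lim_{n\to\infty}\frac1n\log M(n)$ exists, and $\delta>2/3$.
\end{prop}

We call $\delta$ the \emph{capacity} of combinatory logic.

\begin{proof}
Let $P$ be a pairing combinator. For sets $X$ and $Y$ of combinators, the set of all $Pxy$ with $x\in X$ and $y\in Y$ has $\nu$-mass $2^{-c}\nu(X)\nu(Y)$, where $c=3|P|+4$. Decoding the two components separately gives $M(n+m+c)\geq M(n)M(m)$. Thus $\log M(n-c)$ is superadditive for $n>c$, and the limit exists by Fekete's lemma.

For the lower bound, consider the following fourteen combinators, which we call \emph{letters}, together with the $\beta\eta$-normal forms of their translations:
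\[
\begin{array}{ll@{\qquad}ll@{\qquad}ll}
K&\lambda ab.a & S&\lambda abc.ac(bc) & KK&\lambda abc.b\\
KS&\lambda abcd.bd(cd) & SK&\lambda ab.b & SS&\lambda abc.bc(abc)\\
K(KK)&\lambda abcd.c & K(KS)&\lambda abcde.ce(de) & K(SK)&\lambda abc.c\\
K(SS)&\lambda abcd.cd(bcd) & SKK&\lambda a.a & SSK&\lambda ab.aba\\
S(KK)&\lambda abc.ab & S(KS)&\lambda abcd.abd(cd)
\end{array}
\]
Finitely many distinct closed $\beta\eta$-normal forms can be mapped to arbitrary targets by a single $\lambda$-term~\cite{bdpr}. Hence there is a combinator $F$ such that, for the $i$th letter $a$ and variables $v_1,\ldots,v_{14}$, the translation of $Fav_1\ldots v_{14}$ is $\beta$-convertible to $v_i$. The head steps of $Fav_1\ldots v_{14}$ must then terminate. They cannot end in a term headed by $S$ or $K$, whose translation would be convertible to an abstraction, so they end in $v_i$. Substituting numerals for the variables, we obtain a combinator which maps the letters to distinct numerals.

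Give the word $a_1\ldots a_r$ the cost $\sum_i(|a_i|+1)$. Since $\xi^{2/3}>0.276$, we have
\[ 2\xi^{\sigma}+4\xi^{2\sigma}+8\xi^{3\sigma}\geq1 \]
for some $\sigma>2/3$. Raising this inequality to the power $r$, we find an $m\in[r,3r]$ such that at least $\xi^{-\sigma m}/(3r)$ words of length $r$ have cost $m$. By Lemma~\ref{lem:short} there is a combinator $T_r$ of size $O(\log r)$ such that the terms $T_ra_1\ldots a_r$ evaluate to distinct numerals for distinct words. For a word of cost $m$, the core of this term has size at most $m+O(\log r)$. By~\eqref{eq:masses}, its conversion class has $\nu$-mass at least $\xi^mr^{-O(1)}$. A decoder can renumber these finitely many numerals, so
\[ M(n)\geq\xi^{-\sigma m}/(3r)\qquad\text{for some } n=m\log(1/\xi)+O(\log r). \]
Letting $r\to\infty$ gives $\delta\geq\sigma$.
\end{proof}

The definition of $M(n)$ puts no bound on the size of the decoder. However, a good decoder can be found by search, and so it has a short description.

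\begin{lemma}\label{lem:decoder}
Fix a combinator $J$. Given $n\geq2$ and $k$ with $2^k\leq M(n)$, one can compute finite sets of cores $Z_0,\ldots,Z_{2^k-1}$ such that all elements of $Z_i$ are convertible to $J\num{i}$, and $\nu\cls{Z_i}\geq2^{-n}n^{-O(1)}$.
\end{lemma}

\begin{proof}
Search for a combinator $D$ and finite sets $X_i$, $i<2^k$, such that $\nu(X_i)>2^{-n}$ and $Dx=_w\num{i}$ for all $x\in X_i$. Conversion is c.e., so the search succeeds. Its result is computable from $(n,k)$, and $k\leq n$. Lemma~\ref{lem:short} therefore provides a combinator $G$ of size $O(\log n)$ with $Gx=_wJ(Dx)$ for all $x$. Let $Z_i$ be the set of cores of the terms $Gx$ with $x\in X_i$. These terms alone have $\nu$-mass $8^{-|G|-1}\nu(X_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(iii)]
Let $A$ be the conversion class of $\num{i}$, and let $k=H(i)$. Choose $J$ so that $J\num{p}$ is convertible to the numeral of the output of the $p$th binary program, whenever that program halts. The least $n$ with $M(n)\geq2^{k+1}$ is $(1/\delta+o(1))k$. Lemma~\ref{lem:decoder} gives $\nu(A)\geq2^{-n}n^{-O(1)}$, and the same bound follows for $\mu(A)$.

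Conversely, suppose that $\mu(A)$ or $\nu(A)$ is at least $2^{-n}$. Discarding the cores of size greater than a suitable multiple of $n$, we get $\nu(A)>2^{-n'}$ with $n'=n+O(\log n)$. The numbers whose conversion class has $\nu$-mass above $2^{-n'}$ can be enumerated from $n'$. There are at most $M(n')$ of them, since a decoder can renumber them. Hence $k\leq\log M(n')+O(\log n)=(\delta+o(1))n$.
\end{proof}

\subsection{Lower bound}
We need an effective form of the Scott--Curry undecidability theorem. It is well known, and we include the proof.

\begin{lemma}\label{lem:rice}
For every non-trivial c.e.\ property $A$ and every c.e.\ set $E\subseteq\N$, there is a combinator $J$ such that $J\num{i}\in A$ if and only if $i\in E$.
\end{lemma}

\begin{proof}
Fix $x_1\in A$ and $x_0\notin A$. By Lemma~\ref{lem:short} and the recursion theorem, there is a $J$ which on $\num{i}$ enumerates $E$ and $A$ in parallel. It evaluates to $x_1$ if it first sees $i\in E$, and to $x_0$ if it first sees $J\num{i}\in A$. The second case is impossible, because $A$ is closed under conversion. So if $J\num{i}\in A$, then $i\in E$. If $i\in E$, then $J\num{i}=_wx_1\in A$.
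\end{proof}

\begin{prop}\label{prop:lower}
Let $A$ be a non-trivial c.e.\ property, and let $\alpha$ be $\mu(A)$ or $\nu(A)$. Then
\[ H(\pre{\alpha}{n})\geq\log M(n)-O(\log n), \]
and $\alpha$ is Turing equivalent to the halting problem.
\end{prop}

\begin{proof}
Let $E$ be the set of all $i$ such that the $i$th binary program halts, and take $J$ from Lemma~\ref{lem:rice}. Suppose that $2^k\leq M(n)$, and compute the sets $Z_i$ of Lemma~\ref{lem:decoder}. The set $Z_i$ is contained in $A$ if $i\in E$, and is disjoint from $A$ otherwise. Both its masses exceed $2^{1-n'}$, where $n'=n+O(\log n)$ is computable from $n$.

Given $\pre{\alpha}{n'}$, we enumerate the cores in $A$ until the missing mass is known to be less than $2^{1-n'}$. At that moment, $i\in E$ holds if and only if some element of $Z_i$ has appeared. So $n$, $k$ and $\pre{\alpha}{n'}$ decide the halting of all programs shorter than $k$. They therefore compute a string of complexity at least $k$. Taking $k=\lfloor\log M(n)\rfloor$ gives the inequality.

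Taking $k=\lfloor n/2\rfloor$, which is allowed for large $n$, shows that $\alpha$ computes $E$. Conversely, $\alpha$ is the limit of a computable non-decreasing sequence, so $E$ computes $\alpha$.
\end{proof}

Propositions~\ref{prop:upper}, \ref{prop:capacity} and~\ref{prop:lower} prove Theorem~\ref{th:main}(i). They also show that $\delta<0.997$.

\subsection{Observing the running time}\label{sec:clock}
For part (ii) we must turn slow terms into messages. We consider two kinds of evaluation.

\emph{Path evaluation} is determined by a fixed sequence $\gamma=(g_1,\ldots,g_d)$ of positive integers, where $d\geq0$. Phase $0$ performs head steps on the input for as long as possible. Suppose that phase $j$ ends with $Xy_1\ldots y_s$. If $j<d$ and $g_{j+1}\leq s$, then phase $j+1$ performs head steps on $y_{g_{j+1}}$. Otherwise the evaluation stops.

\emph{Full evaluation} is a recursive procedure on terms over $S$, $K$ and an inert constant $V$. A call performs head steps, and appends an argument $V$ whenever the head is $S$ or $K$ and lacks arguments. When it reaches $Vy_1\ldots y_s$, it calls itself on each $y_i$. For this evaluation we put $d=0$.

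Full evaluation of $y$ terminates if and only if $y_\lambda$ has a $\beta$-normal form, where $V$ is read as a free variable. Indeed, head steps preserve $y_\lambda$ up to conversion, and cannot continue forever if it has a normal form. A term that lacks arguments is convertible, after translation, to an abstraction $\lambda v.e$. This has a normal form exactly when $e[V/v]$ has one, and the latter normal form is smaller. Finally, the translation of $Vy_1\ldots y_s$ has a normal form exactly when the translations of all the $y_i$ do. One implication now follows by induction on the size of the normal form, and the other by induction on the length of the evaluation.

Fix one of these evaluations. Let $T(u)$ be its total number of head steps on the input $u$, with $T(u)=\infty$ if it does not terminate. An evaluation cannot run forever without making head steps, so the relation $T(u)\leq t$ is decidable.

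Suppose that $T(u)<\infty$. Every $S$ or $K$ met during the evaluation is a copy of a unique leaf of $u$. We \emph{mark} the leaf whose copies are the head in the largest number of steps, taking the leftmost one in case of a tie. In path evaluation we also mark each leaf that has a copy in head position at the end of a phase. At most $d+2$ leaves are marked. Let $c(u)$ be the number of steps whose head is a copy of a marked leaf. Since $u$ has $|u|+1$ leaves,
\begin{equation}\label{eq:count}
c(u)\leq T(u)\leq(|u|+1)\,c(u).
\end{equation}

\begin{lemma}\label{lem:clock}
From a finite set $U$ of combinators with $T(u)<\infty$, one can compute combinators $\Pi_S$, $\Pi_K$ and $D$ such that
\[ Du^*=_w\num{c(u)}\qquad\text{for all } u\in U, \]
where $u^*$ is obtained from $u$ by replacing each marked leaf $X$ with $\Pi_X$.
\end{lemma}

\begin{proof}
The idea is to keep a counter behind the last argument, and to let the marked leaves reach it.

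Let $b\geq1$ bound the following quantities in the evaluations of all $u\in U$: the number of steps, the number of arguments of each term met, the depth of recursion, and the number of constants $V$ appended. Put $q=2b$. Let $\tau_S,\tau_K,\tau_V$ be the three projections on three arguments. For $X\in\{S,K,V\}$, choose $\Pi_X$ with
\[ \Pi_X\,a_1\ldots a_q\,z=_wz\,\tau_X\,a_1\ldots a_q . \]
We shall define combinators $P_{j,c,s}$ for $0\leq c\leq b$ and $0\leq s\leq q$ by equations
\[ P_{j,c,s}\,\tau\,a_1\ldots a_q\,e_1\ldots e_s=_w\tau\,Q_S\,Q_K\,Q_V, \]
where each $Q_X=Q_X^{j,c,s}$ is an expression in $a_1,\ldots,a_s$. Write $\pi_{j,c}$ for the list of $q+1$ arguments $P_{j,c,q}\,P_{j,c,q-1}\ldots P_{j,c,0}$.

Suppose that $\Pi_X$ is applied to $s\leq q$ arguments followed by $\pi_{j,c}$. Then its $(q+1)$st argument is $P_{j,c,s}$, and exactly $s$ further arguments follow. Hence
\begin{equation}\label{eq:handler}
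\Pi_X\,a_1\ldots a_s\,\pi_{j,c}=_wQ_X^{j,c,s}.
\end{equation}
For $X\in\{S,K\}$, $s\geq\ar(X)$ and $c<b$, we set
\[ Q_X^{j,c,s}=X\,a_1\ldots a_s\,\pi_{j,c+1}. \]
Any $Q_X^{j,c,s}$ not specified here or below is $K$.

For a term $y$ met during the evaluation of $u$, let $y^*$ be obtained by replacing each copy $X$ of a marked leaf with $\Pi_X$, and each $V$ with $\Pi_V$. Consider a head step $y\to y'$, where $y$ has at most $q$ arguments. If the head is unmarked, the same step applies to $y^*$, and $y^*\pi_{j,c}=_wy'^*\pi_{j,c}$. If the head is marked and $c<b$, then~\eqref{eq:handler} gives $y^*\pi_{j,c}=_wy'^*\pi_{j,c+1}$. Thus the index $c$ counts the marked steps. It remains to treat the ends of phases and calls.
\begin{enumerate}[(i)]
\item In path evaluation, $j\in\{0,\ldots,d\}$ is the number of the phase. For $X\in\{S,K\}$ and $s<\ar(X)$, we set
\[ Q_X^{j,c,s}=\begin{cases}a_{g_{j+1}}\,\pi_{j+1,c}&\text{if } j<d \text{ and } g_{j+1}\leq s,\\ \num{c}&\text{otherwise.}\end{cases} \]
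The definition of $P_{j,c,s}$ refers only to combinators with a larger $j$ or a larger $c$, so it is not circular. Let $Dx=_wx\,\pi_{0,0}$. Every phase ends at a marked head. So~\eqref{eq:handler} applies there, and it either starts the next phase or returns the count.

\item In full evaluation, $j\in\{0,\ldots,b\}$ is the remaining depth of recursion. Let $\oplus$ denote addition of numerals, and set
\[ E_0\,y=_w\num{0},\qquad E_{j+1}\,y=_wy\,\underbrace{\Pi_V\ldots\Pi_V}_{b}\,\pi_{j,0},\qquad Q_V^{j,c,s}=\num{c}\oplus E_ja_1\oplus\cdots\oplus E_ja_s . \]
These are defined by increasing $j$ and, for fixed $j$, by decreasing $c$. By~\eqref{eq:handler} and induction, $E_j\Pi_V=_w\num{0}$ for all $j$.

We claim that if a call on $y$ has at most $j$ levels of recursion, itself included, then $E_jy^*$ is convertible to its number of marked steps, subcalls included. The $b$ copies of $\Pi_V$ supply in advance every $V$ that the call appends. The unused copies remain as trailing arguments, so there are never more than $2b=q$ arguments. When $V$ becomes the head, \eqref{eq:handler} adds to the current count the values of $E_{j-1}$ on the arguments. By induction these are the counts of the subcalls, while the unused copies contribute $0$. This proves the claim, and we take $D=E_{b+1}$.\qedhere
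\end{enumerate}
\end{proof}

\subsection{Exact dimension}
The terms $\Pi_X$ can be enormous when $U$ contains slow terms. As in Lemma~\ref{lem:decoder}, we apply the construction only to sets $U$ that have short descriptions.

\begin{lemma}\label{lem:settle}
Fix one of the evaluations of Section~\ref{sec:clock}. For every $n\geq2$ there is an integer $t$ with $H(t)\leq\log M(n)+O(\log n)$ such that the cores $u$ with $t<T(u)<\infty$ have total $\mu$-mass at most $2^{-n}$.
\end{lemma}

\begin{proof}
Choose $m=O(n)$ such that the cores of size greater than $m$ have $\mu$-mass at most $2^{-n-1}$. Choose $n'=n+O(\log n)$ such that, for sets of cores of size at most $m$, a $\nu$-mass of at most $2^{-n'}$ implies a $\mu$-mass of at most $2^{-n-1}$. Both can be taken computable from $n$. Call a core $u$ \emph{relevant} if $|u|\leq m$ and $T(u)<\infty$. By~\eqref{eq:count}, the set of relevant cores with $c(u)\leq c$ is computable from $n$ and $c$.

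Put $c_0=-1$. Given $c_i$, let $c_{i+1}$ be the least integer such that
\[ U_i=\{u\text{ relevant} : c_i<c(u)\leq c_{i+1}\} \]
has $\nu$-mass greater than $2^{-n'}$, if there is one. The sets $U_i$ are disjoint, so the sequence has a last term $c_\ell$, and $\ell<2^{n'}$. For $i\leq\ell$, the number $c_i$ is computable from $n$ and $i$.

Let $t=(m+1)\max(c_\ell,0)$. By~\eqref{eq:count}, a relevant core with $T(u)>t$ has $c(u)>c_\ell$. Since $c_{\ell+1}$ is undefined, such cores have $\nu$-mass at most $2^{-n'}$. So $t$ satisfies the required bound on the mass. Moreover, $H(t)\leq\log(\ell+1)+O(\log n)$. It remains to bound $\ell$.

Assume that $\ell\geq1$, and let $k=\lfloor\log\ell\rfloor$. Apply Lemma~\ref{lem:clock} to $U=U_0\cup\cdots\cup U_{2^k-1}$. This set is computable from $(n,k)$, and $k=O(n)$. By Lemma~\ref{lem:short}, each of $\Pi_S$ and $\Pi_K$ is convertible to a combinator of size $O(\log n)$, and hence to a core $y_X$ of size $O(\log n)$. We use $SKKy_X$ in place of $\Pi_X$ when forming $u^*$. This term is convertible to $\Pi_X$, it is a core, and it is neither $K$ nor of the form $Ka$. Its insertion therefore creates no $K$-redex, and $u^*$ is a core of size $|u|+O(\log n)$.

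We can recover $u$ from $u^*$ by specifying at most $d+2$ positions and leaves. So the map $u\mapsto u^*$ is at most $n^{O(1)}$-to-one. By~\eqref{eq:masses},
\[ \nu\cls{\{u^* : u\in U_i\}}\geq2^{-n'}n^{-O(1)}\qquad\text{for all } i<2^k . \]
Compose $D$ with a combinator that maps $\num{c}$ to $\num{i}$ whenever $c_i<c\leq c_{i+1}$. The resulting decoder sends every element of the $i$th of these sets to $\num{i}$. Thus $2^k\leq M(n+O(\log n))$, and~\eqref{eq:lipschitz} gives $\log\ell\leq\log M(n)+O(\log n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(ii)]
In each case $A$ is a non-trivial c.e.\ property, and membership in it is certified by finitely many fixed evaluations, all of which terminate on members of $A$.
\begin{enumerate}[(i)]
\item For weak head normalization we use path evaluation along the empty sequence.
\item For $\beta$-normalization we use full evaluation.
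\item For a given normal form $y$ we use the path evaluations leading to $y$ itself, its arguments, their arguments, and so on. By fact (ii) of Section~\ref{sec:cl}, we have $x=_wy$ exactly when each of them terminates on $x$ with the same heads and numbers of arguments as on $y$.
\end{enumerate}
Let $t$ be the largest of the integers that Lemma~\ref{lem:settle} provides for these evaluations. From $n$ and $t$ we can compute the total mass of the cores of size $O(n)$ whose membership is certified by evaluations of at most $t$ steps. This number is within $O(2^{-n})$ of $\alpha$. Together with Proposition~\ref{prop:lower}, this gives
\[ H(\pre{\alpha}{n})=\log M(n)+O(\log n). \]
The claim now follows from Proposition~\ref{prop:capacity}.
\end{proof}

\section{Other applications}\label{sec:applications}

\subsection{Reduction lengths}
By Theorem~\ref{th:limit}, the number of normal-order steps of a random combinator converges in distribution on $\N\cup\{\infty\}$. The finite part of the limit law has the tail
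\[ \varepsilon(t)=\sum_{k>t}\mu(R_k), \]
which is the error made by estimating $\omega$ from the grammars $R_0,\ldots,R_t$. Its decay is governed by the busy beaver function $B(k)=\max\{t : H(t)\leq k\}$.

\begin{theorem}
For all sufficiently large $k$,
\[ 2^{-1.5k}\leq\varepsilon(B(k))\leq2^{-1.003k}. \]
In particular, $\sum_k\varphi(k)\mu(R_k)=\infty$ for every computable, non-decreasing and unbounded $\varphi\colon\N\to\N$.
\end{theorem}

\begin{proof}
The densities of the skeleton languages are computable rationals with sum $1$, and it is decidable whether $L(s)\subseteq R_k$. So $\omega-\varepsilon(t)$ is a real computable from $t$.

If $\varepsilon(B(k))<2^{-1.5k}$, then $H(\pre{\omega}{\lfloor1.5k\rfloor})\leq k+O(\log k)$. For large $k$ this contradicts $\dim\omega>2/3$.

Next, let $n=\lceil1.003k\rceil+1$. From $\pre{\omega}{n}$ we can find a $t$ with $\varepsilon(t)\leq2^{1-n}$. For large $k$ we have $H(t)\leq0.997n+O(1)\leq k$, so $t\leq B(k)$.

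Finally, the least $t$ with $\varphi(t)\geq4^k$ has complexity $O(\log k)$. Hence $\varphi(B(k))\geq4^k$ for large $k$, and the series is at least $4^k\cdot2^{-1.5k}$ for all such $k$.
\end{proof}

Thus the limit law of the reduction length of normalizing combinators has infinite mean. The same is true of the logarithm of that length, and of every iterated logarithm.

\subsection{Other bases}
Partial randomness does not depend on the choice of $S$ and $K$. Consider the terms over a basis of $d\geq1$ constants, and put $\rho=1/(4d)$. Their generating function is $C(z)=2d/(1+\sqrt{1-4dz})$. Define $\mu$ as before, and let $\nu$ give the term $x$ the probability $\rho^{|x|}/(2d)$. Let $\approx$ be a congruence on terms. Assume that there are terms $\mathbf{k}$ and $\mathbf{s}$ with $\mathbf{k}xy\approx x$ and $\mathbf{s}xyz\approx xz(yz)$ for all $x$, $y$, $z$.

\begin{theorem}\label{th:bases}
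Every union $A$ of $\approx$-classes has a density. If $A$ is c.e.\ and non-trivial, then $0<\dim\alpha\leq\Dim\alpha<1$ for $\alpha=\mu(A)$ and for $\alpha=\nu(A)$.
\end{theorem}

\begin{proof}
Fix a constant $a$ and let $p=\mathbf{k}a$, so that $py\approx a$ for all $y$. Redefine skeletons as follows: $\sk$ fixes the constants, $\sk(py)=p\,\C$, and $\sk(xy)=\sk(x)\sk(y)$ if $x\neq p$. Every instance of a skeleton with a wildcard is larger than $p$. Hence the languages $L(s)$ again partition the terms, and each lies within one $\approx$-class.

The series of all skeletons is a fixed point of
\[ \Phi(y)=d+z^{|p|+1}v+z\,(y-z^{|p|})\,y . \]
More precisely, $\Phi$ maps the polynomial counting the skeletons of height at most $h$ to the one for $h+1$, provided that $h$ is at least the height of $p$. Fix such an $h$. At $(z,v)=(\rho,2d)$, its polynomial has a value of at most $C(\rho)=2d$, and
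\[ \Phi(y)-y=\rho\,(y-2d)\,(y-2d-\rho^{|p|}). \]
So $y_0=2d+\rho^{|p|}/2$ exceeds that value and satisfies $\Phi(y_0)<y_0$. Both inequalities persist when $z$ and $v$ are slightly increased. Since $\Phi$ is increasing for $y\geq z^{|p|}$, all further iterates stay below $y_0$. This gives~\eqref{eq:subcritical} for some $r>\rho$ and $v_1>2d$.

The proof of Proposition~\ref{prop:density} now applies unchanged. It shows that $A$ has a density, and that both masses of $A$ are sums over its skeletons of
\[ \mu(L(s))=j(s)\,\rho^{|s|}(2d)^{j(s)-1}\qquad\text{and}\qquad\nu(L(s))=\rho^{|s|}(2d)^{j(s)-1}. \]
By~\eqref{eq:subcritical}, the $\sigma$th powers of these numbers are summable for some $\sigma<1$. Lemma~\ref{lem:compress} gives $\Dim\alpha<1$.

For the lower bound, substituting $\mathbf{s}$ and $\mathbf{k}$ for $S$ and $K$ turns $=_w$ into $\approx$. The proof of Lemma~\ref{lem:rice} carries over if we let a combinator compute which of the two fixed terms $x_0$, $x_1$ to select. We obtain computable terms $y_i$ of size $O(\log i)$ such that $y_i\in A$ if and only if the $i$th program halts. The skeleton of $\mathbf{k}y_i(pa)$ has size $O(\log i)$ and contains a wildcard. Its language lies in the class of $y_i$, and both its masses are at least $(i+2)^{-O(1)}$. As in Proposition~\ref{prop:lower}, the first $O(k)$ digits of $\alpha$ then decide the halting of all programs shorter than $k$. Hence $\dim\alpha>0$.
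\end{proof}

For Iota we have $d=1$, and $\nu$ is the coin-tossing measure on its programs. Theorem~\ref{th:bases} shows that its halting probability is not Martin-L\"of random, and indeed is compressible by a constant factor.

\section{Conclusion}
The normal-order reduction grammars exhaust the density of normalizing combinators, but no algorithm can tell how many of them are needed for a given precision. The limit is transcendental and partially random. This neither confirms nor refutes the estimate of $85\%$, but it rules out any computable formula for the exact value.

Two questions remain open. The first is whether $\dim\omega=\Dim\omega$, and whether this value is $\delta$. Our proof marks every leaf at which a phase of the evaluation ends. When the weak normal form is not fixed in advance, a positive fraction of all leaves may need a mark, and the argument fails. The second question is whether $\delta$ is computable. The proof of Proposition~\ref{prop:capacity} shows that it is the supremum of the numbers $\log M(n)/(n+c)$, so it can be approximated from below, but we have no corresponding approximation from above.

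\end{document}
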